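\documentclass[10pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Rs}{\overline{\mathbb{C}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A convexity proof of the existence of higher genus
nonorientable maximal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fujimori and Kaneda on one-ended
nonorientable maximal surfaces in Lorentz-Minkowski 3-space.
Their period problem has exactly two solutions in every genus because the
period, suitably normalized, is a convex function of the logarithm of the
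parameter.
\end{abstract}

\section*{Introduction}
The study of complete nonorientable minimal surfaces in $\R^3$ goes back to the
M\"obius strip of W.~H.~Meeks III \cite{M} and the once-punctured Klein bottle of
F.~J.~L\'opez \cite{L}. One-ended examples of arbitrary genus are due to L\'opez
and F.~Mart\'{\i}n \cite{LM1, LM2}.

In Lorentz-Minkowski 3-space $\LL^3$, a complete regular maximal surface must be a
plane \cite{C, CY}. For this reason one works with the maxfaces of M.~Umehara and
K.~Yamada \cite{UY}, which may have singular points. S.~Fujimori and L\'opez
\cite{FuL} found nonorientable maxfaces, among them two once-punctured Klein
bottles. Fujimori and S.~Kaneda \cite{FK} then wrote down, for each $k\geq1$,
Weierstrass data of genus $k+1$ depending on a real parameter $r$, and proved that
exactly two values of $r$ solve the period problem.

Most of the proof in \cite{FK} is spent on counting these values. The period and
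its first two derivatives are expressed through two basic integrals, which leads
to two quartic polynomials whose roots have to be compared. The comparison uses a
discriminant when $k\geq3$, and a solution by radicals with a numerical
evaluation when $k=2$. The case $k=1$ is taken from \cite{FuL}, where a related
sign analysis is carried out. We know of no other proof.

Here we prove the whole theorem, including $k=1$, by a shorter argument with two
new points. First, we retract the surface onto a graph with two vertices, on whose
edges the symmetries act transitively. This reduces the period problem to one
integral, with no need for residues or for the action of the involution on a
homology basis. Second, we write the resulting equation as
\[
  (k-1)\left(r+\frac1r\right)+2R(r)=2k,
\]
where $R$ is a quotient of two integrals, and deduce from Chebyshev's integral
inequality that the left-hand side is convex in $\log r$. This replaces the entire
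analysis of the quartics.

We keep from \cite{FK, FuL} the Weierstrass data, the use of their symmetries, the
device of adding an exact form before collapsing a loop onto an interval, and the
test value $r=k/(k+1)$. Those papers in turn build on \cite{L, LM1, LM2}.
Chebyshev's inequality is a known tool for quotients of hypergeometric integrals;
see D.~Karp and S.~M.~Sitnik \cite{KS} for monotonicity, and F.~Ferrari and
I.~E.~Verbitsky \cite[Section 7]{FV} for logarithmic convexity. The proof below
does not rely on any result of these papers.

Section \ref{sec:pre} collects the definitions, the representation formula and
Chebyshev's inequality. The theorem is stated and proved in Section \ref{sec:exis}.

\section{Preliminaries}\label{sec:pre}
We write $\LL^3$ for $\R^3$ equipped with $dx_1^2+dx_2^2-dx_3^2$. A spacelike
immersion into $\LL^3$ with zero mean curvature is called \emph{maximal}.

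\begin{Def}[\cite{UY}]
A smooth map $f$ from a Riemann surface $M$ to $\LL^3$ is a \emph{maxface} if $df$
vanishes nowhere and $f$ is a conformal maximal immersion on an open dense set. It
is \emph{complete} if its first fundamental form $ds^2$ becomes a complete
Riemannian metric after adding a compactly supported symmetric $(0,2)$-tensor.
\end{Def}

\begin{Thm}[Weierstrass-type representation \cite{Ko, UY}]\label{th:wr}
Let $g$ be a nonconstant meromorphic function on $M$, and let $\eta$ be a
holomorphic $1$-form such that $g^2\eta$ is holomorphic and has no zero in common
with $\eta$. Put
\begin{equation}\label{eq:Phi}
  \Phi=(\phi_1,\phi_2,\phi_3)=\bigl((1+g^2)\eta,\; i(1-g^2)\eta,\; 2g\eta\bigr).
\end{equation}
If $\Re\Phi$ is exact, then $f=\Re\int\Phi:M\to\LL^3$ is a maxface, and
$ds^2=(1-|g|^2)^2|\eta|^2$.
\end{Thm}

The requirement that $\Re\Phi$ be exact is the \emph{period problem}.

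\begin{Def}[\cite{FuL}]
Let $I$ be an antiholomorphic involution of $M$ without fixed points, and let
$f:M\to\LL^3$ be a maxface with $f\circ I=f$. The induced map
$f':M/\langle I\rangle\to\LL^3$ is a \emph{nonorientable maxface}, and is called
\emph{complete} when $f$ is. If $M$ is a compact surface of genus $k$ with finitely
many points removed, then $f'$ has \emph{genus} $k+1$, and its \emph{ends} are the
$I$-orbits of the removed points.
\end{Def}

For a nonnegative weight $\rho$ on an interval with $0<\int\rho<\infty$, we denote
by $E_\rho[\varphi]=\int\varphi\rho\big/\int\rho$ the mean of a function $\varphi$.

\begin{Lem}[Chebyshev's inequality]\label{lem:cheb}
Let $\varphi$ and $v$ be bounded functions, where $v\geq0$ is nonincreasing and
$\int v\rho>0$. If $\varphi$ is nondecreasing, then
$E_{v\rho}[\varphi]\leq E_\rho[\varphi]$, and the inequality is strict when
$\varphi$ and $v$ are strictly monotone. If $\varphi$ is nonincreasing, the
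inequality is reversed.
\end{Lem}

\begin{proof}
The difference $E_{v\rho}[\varphi]-E_\rho[\varphi]$ is a positive multiple of
\[
  \iint\bigl(\varphi(x)-\varphi(y)\bigr)\bigl(v(x)-v(y)\bigr)\rho(x)\rho(y)\,dx\,dy.
  \qedhere
\]
\end{proof}

\section{Existence}\label{sec:exis}
Fix an integer $k\geq1$ and $r\in\R\setminus\{0\}$. Following \cite{FK}, consider
the compact Riemann surface
\[
  \overline{M_k}=\left\{(z,w)\in\Rs^2\;\left|\;
  w^{k+1}=\frac{z(z-r)}{rz+1}\right.\right\},\qquad \Rs=\C\cup\{\infty\},
\]
and on $M_k=\overline{M_k}\setminus\{(0,0),(\infty,\infty)\}$ the data
\[
  I(z,w)=\left(-\frac1{\bar z},\frac1{\bar w}\right),\qquad
  g=\frac{w^k(z+1)}{z(z-1)},\qquad \eta=i\frac{(z-1)^2}{zw^k}\,dz.
\]
The map $z$ has degree $k+1$, is totally ramified over $0$, $r$, $-1/r$, $\infty$,
and is unramified elsewhere. So $\overline{M_k}$ has genus $k$. The antiholomorphic
involution $I$ has no fixed points and exchanges the two punctures. By substitution,
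\begin{equation}\label{eq:basic}
  g^2\eta=i\frac{w^k(z+1)^2}{z^3}\,dz,\qquad
  g\eta=i\,d\left(z+\frac1z\right),\qquad
  I^*\eta=\overline{g^2\eta},\qquad I^*\Phi=\overline{\Phi}.
\end{equation}
The forms $dz/w^k$ and $w^kdz$ are holomorphic on $M_k$, and vanish there only at
$(-1/r,\infty)$ and at $(r,0)$ respectively. Thus $\eta$ and $g^2\eta$ are
holomorphic on $M_k$, with zeros over $z\in\{1,-1/r\}$ and over $z\in\{-1,r\}$
respectively. In particular they have no common zero if $r\neq1$.

\begin{Thm}[Existence; \cite{FK}, and \cite{FuL} for $k=1$]\label{th:ex}
Let $k\geq1$, and let $\Phi$ be given by \eqref{eq:Phi}. The map
$f=\Re\int\Phi:M_k\to\LL^3$ is well-defined for exactly two values
$r_1,r_2\in\R\setminus\{0\}$ of $r$, and
\begin{equation}\label{eq:loc}
  \frac{k-1}{k+1}<r_1<\frac{k}{k+1}<r_2<1.
\end{equation}
For both values, $f$ induces a complete nonorientable maxface
$f':M_k/\langle I\rangle\to\LL^3$ of genus $k+1$ with one end.
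\end{Thm}

\begin{proof}
Put $\beta=k/(k+1)$ and $\zeta=e^{2\pi i/(k+1)}$. We use the coordinate $t=-rz$, in
which
\[
  w^{k+1}=W(t):=\frac{t(t+r^2)}{r^2(1-t)},\qquad
  \eta=i\frac{(t+r)^2}{r^2tw^k}\,dt,\qquad t\circ I=-\frac{r^2}{\bar t}.
\]

\smallskip
\noindent\emph{Step 1: reduction to one loop.}
By \eqref{eq:basic}, $\phi_3$ is exact. Hence $f$ is well-defined if and only if
the closed form
\[
  \omega:=\Re\phi_1-i\Re\phi_2=\eta+\overline{g^2\eta}=\eta+I^*\eta
\]
is exact. We have $I^*\omega=\omega$, and $\kappa^*\omega=\zeta\omega$ for the deck
transformation $\kappa(z,w)=(z,\zeta w)$.

Let $C$ be the circle in the $t$-plane with diameter $[-r^2,1]$. The map
$t\mapsto-r^2/\bar t$ exchanges its upper and lower halves, and also the points
$-r^2$ and $1$. These two points are the only branch values of
$t:M_k\to\C\setminus\{0\}$. So the radial deformation retraction of
$\C\setminus\{0\}$ onto $C$ lifts to a deformation retraction of $M_k$ onto the
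graph $t^{-1}(C)$. This graph has two vertices, $a$ over $-r^2$ and $b$ over $1$,
and every edge joins them. Therefore $\omega$ is exact if and only if it has the
same integral along all edges, oriented from $a$ to $b$.

Let $\sigma$ be any edge over the upper half of $C$. Then $I\sigma$ runs from $b$
to $a$ over the lower half, so the oriented edges are $\kappa^j\sigma$ and
$-\kappa^jI\sigma$ for $0\leq j\leq k$. The integrals of $\omega$ along them are
$\pm\zeta^j\int_\sigma\omega$. Hence $f$ is well-defined if and only if
\begin{equation}\label{eq:loop}
  \int_\sigma\omega=\oint_{\sigma+I\sigma}\eta=0.
\end{equation}

\smallskip
\noindent\emph{Step 2: the period function.}
The function $W$ has degree two and maps each of $(-\infty,-r^2)$ and $(0,1)$ onto
$(0,\infty)$. It therefore omits $[0,\infty]$ on
$U=\C\setminus\bigl((-\infty,-r^2]\cup[0,1]\bigr)$, and the set
$\{0<\arg w<2\pi/(k+1)\}$ is a single sheet over $U$. Choose $\sigma$ in this sheet,
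apart from its endpoints. As $I$ preserves $\arg w$, the edge $I\sigma$ lies in the
same sheet. Since $W'>0$ on $(0,1)$, in this sheet $w^{-k}$ equals $W^{-\beta}$ on
the upper side of the slit $(0,1)$, and $\zeta W^{-\beta}$ on the lower side.

Set $F=(1-t)(t+r^2)/w^k$, which vanishes at $a$ and $b$. Logarithmic
differentiation gives
\[
  (k+1)\,dF=-\left(\frac{kr^2}{t}+(k+1)r^2+k-1+(k+2)t\right)\frac{dt}{w^k},
\]
and so
\[
  ikr^2\eta-(k+1)\,dF=\bigl((k+1)r^2-2kr+k-1+2t\bigr)\frac{dt}{w^k}.
\]
Since $\beta<1$, the singularities of the right-hand side at $t=-r^2$ and $t=0$ are
integrable. By Cauchy's theorem we may thus collapse the clockwise loop
$\sigma+I\sigma$ onto the slit:
\begin{equation}\label{eq:collapse}
  ikr^2\oint_{\sigma+I\sigma}\eta
  =(1-\zeta)\int_0^1\bigl((k+1)r^2-2kr+k-1+2t\bigr)W^{-\beta}\,dt.
\end{equation}
On $(0,1)$ we have $W^{-\beta}=|r|^{2\beta}(t+r^2)^{-\beta}\rho(t)$, where
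$\rho(t)=t^{-\beta}(1-t)^\beta$. Let $m(r)>0$ be the mean of $t$ for the weight
$(t+r^2)^{-\beta}\rho(t)$ on $(0,1)$. By \eqref{eq:loop} and \eqref{eq:collapse},
$f$ is well-defined if and only if
\begin{equation}\label{eq:P}
  P(r):=(r-1)\bigl((k+1)r-(k-1)\bigr)+2m(r)=0.
\end{equation}

\smallskip
\noindent\emph{Step 3: $P(r)/r$ is a convex function of $\log r$ for $r>0$.}
Put $A_j(r)=\int_0^1(t+r^2)^{j-\beta}\rho(t)\,dt$. Then $r^2+m=A_1/A_0$, so that
\begin{equation}\label{eq:R}
  \frac{P(r)}{r}=(k-1)\left(r+\frac1r\right)+2R(r)-2k,\qquad R:=\frac{A_1}{rA_0}.
\end{equation}
As $r+1/r=2\cosh(\log r)$, it is enough to show that $\log R$, and hence $R$, is
convex in $\log r$. The substitution $t=r^2u$ gives
\[
  \frac{A_j}{A_0}=r^{2j}E_{\rho_r}\bigl[(1+u)^j\bigr],\qquad\text{where}\quad
  \rho_r(u)=\left(\frac{\max\{1-r^2u,\,0\}}{u(1+u)}\right)^{\beta},\quad u>0.
\]
Together with $A_j'=2(j-\beta)rA_{j-1}$, this yields
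\begin{equation}\label{eq:logder}
  \frac{d\log R}{d\log r}
  =\frac{2(1-\beta)}{E_{\rho_r}[1+u]}
   +2\beta\,E_{\rho_r}\!\left[\frac1{1+u}\right]-1.
\end{equation}
If $0<r<s$, then $\rho_s/\rho_r$ is nonincreasing on $(0,r^{-2})$, because
$(1-s^2u)/(1-r^2u)$ is decreasing there. By Lemma \ref{lem:cheb},
$E_{\rho_r}[1+u]$ is nonincreasing in $r$, and $E_{\rho_r}[1/(1+u)]$ is
nondecreasing in $r$. So \eqref{eq:logder} is nondecreasing, as required.

\smallskip
\noindent\emph{Step 4: the zeros of $P$.}
Since $m>0$, formula \eqref{eq:P} shows that $P(r)>0$ whenever $r\geq1$ or
$r\leq(k-1)/(k+1)$; this includes all $r<0$. Next, Lemma \ref{lem:cheb} with
$v=(t+r^2)^{-\beta}$ and the beta integral give
\[
  m(r)<E_\rho[t]=\frac{B(2-\beta,1+\beta)}{B(1-\beta,1+\beta)}=\frac1{2(k+1)},
  \qquad\text{so}\qquad P(\beta)=2m(\beta)-\frac1{k+1}<0.
\]
Finally, $P$ is positive somewhere in $(0,\beta)$. For $k\geq2$, take
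$r=(k-1)/(k+1)$. For $k=1$, let $r\to0^+$ in \eqref{eq:R}. Then
$A_1\geq\int_0^1t^{1/2}\rho\,dt>0$, while
$rA_0=\int_0^1r(t+r^2)^{-1/2}\rho\,dt\to0$ by dominated convergence, so
$R\to\infty$.

Thus $P$ has zeros $r_1$ and $r_2$ satisfying \eqref{eq:loc}. A convex function has
at most one zero on each side of a point where it is negative. By Step 3, $P$ has
no other zeros.

\smallskip
\noindent\emph{Step 5: the surfaces.}
Let $r\in\{r_1,r_2\}$. Since $r\neq1$, Theorem \ref{th:wr} shows that $f$ is a
maxface. By $I^*\Phi=\overline\Phi$, the map $f\circ I-f$ is constant. It changes
sign under $I$, so it is zero. At $(0,0)$, where $w$ is a local coordinate, $g$ has
a simple pole and $g^2\eta$ has a pole of order $k+3$. Hence
$ds^2=(1-|g|^{-2})^2|g^2\eta|^2$ is positive definite and complete near this
puncture, and by $f\circ I=f$ also near the other one. Adding a Riemannian metric
multiplied by a suitable cut-off function, we see that $f$ is complete. As
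$\overline{M_k}$ has genus $k$ and $I$ exchanges the two punctures, $f'$ has genus
$k+1$ and one end.
\end{proof}

\begin{Rem}
The approximate values reported in \cite{FK} are $(r_1,r_2)\approx(0.478,0.807)$
for $k=2$ and $(r_1,r_2)\approx(0.616,0.859)$ for $k=3$, in agreement with
\eqref{eq:loc}.
\end{Rem}

\end{document}
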